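\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ot}[1]{\otimes^L_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\large\bf The Fg condition in arbitrary recollements of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
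Given any recollement $(\D B,\D A,\D C)$ of derived categories of finite dimensional algebras over any field, we determine when $A$ satisfies the finite generation condition Fg. The condition always descends to $B$ and $C$, and the obstruction to the converse lies in the Ext algebra of the gluing bimodule. In positive characteristic, $A$ satisfies Fg if and only if $B$ and $C$ do, $A$ is Gorenstein, and the support of the gluing bimodule generates an equivalence relation with classes of bounded size. This removes the hypothesis from Qin's comparison theorem for Fg, in which $j^*$ is an eventually homological isomorphism. As an application, the algebra of a finite EI category satisfies Fg if and only if it is Gorenstein.
\end{abstract}

\section{\large Introduction}

\indent\indent A recollement $(\D B,\D A,\D C)$, in the sense of \cite{BBD82}, describes the derived category of an algebra $A$ as glued from those of two algebras $B$ and $C$. One then wants to read off homological properties of $A$ from the two pieces and the way they are glued. We do this for the Fg condition, which asks that $\HH^*(A)$ be noetherian and that $\mathrm{Ext}^*_A(A/\rad A,A/\rad A)$ be finitely generated over it. This is the condition under which Hochschild cohomology gives a good theory of support varieties \cite{SS04,EHSST04}.

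Nagase \cite{Nag11} and Psaroudakis, Skarts{\ae}terhagen and Solberg \cite{PSS14} compared the Fg condition for $A$ and $eAe$, for suitable idempotents $e$. Qin \cite[Theorem B]{Qin20} treated recollements over an algebraically closed field in which $j^*:\D A\to\D C$ is an eventually homological isomorphism. In that case $A$ and $C$ are singularly equivalent, and each is Gorenstein, or satisfies Fg, as soon as the other does. The assumption on the field was later weakened to separability of $A/\rad A$ or $B/\rad B$ \cite[Corollary 3.5]{Qin22}. The Fg condition has also been transferred along singular equivalences of Morita type with level between Gorenstein algebras \cite{Ska16}, and recently, by Han, Qin and Wang \cite{HQW26}, along singular equivalences of $3$-adjoint type.

In each of these results the algebras being compared are singularly equivalent. In particular, Qin's hypothesis forces $\gl B<\infty$. Our first theorem makes no assumption on the recollement or on the field, so both outer algebras may be singular. Every recollement is equivalent to a standard one \cite{Han14}, and a standard recollement has a {\it gluing bimodule} $M=i^!j_!C$, which is a complex of $C$-$B$-bimodules. For $A=\left[\begin{smallmatrix}B&0\\M&C\end{smallmatrix}\right]$ it is the off-diagonal entry. Write $H_\Lambda$ for the even part of $\HH^*(\Lambda)$, and $\E^*(M)$ for the graded endomorphism ring of $M$ in $\D(C^{\op}\otimes B)$. Tensoring with $M$ gives homomorphisms
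$$H_C\xrightarrow{\ \lambda_M\ }\E^*(M)\xleftarrow{\ \rho_M\ }H_B.$$

{\bf Theorem A.} {\it Let $A$, $B$ and $C$ be finite dimensional algebras over an arbitrary field $k$, and let $(\D B,\D A,\D C)$ be a standard recollement with gluing bimodule $M$. The following are equivalent:

{\rm (a)} $A$ satisfies Fg;

{\rm (b)} $B$ and $C$ satisfy Fg, and $\E^*(M)$ is a finitely generated module over $\lambda_M(H_C)\cap\rho_M(H_B)$.

When they hold, all three algebras are Gorenstein and there is an induced recollement $(D_{sg}(B),D_{sg}(A),D_{sg}(C))$ of singularity categories.}

\medskip

Our second theorem turns this criterion into geometry. Let $V_\Lambda$ be the set of $k$-algebra homomorphisms from $H_\Lambda$ to an algebraic closure $\bar k$. Let $V(M)\subseteq V_C\times V_B$ be the zero set of the kernel of $H_C\otimes H_B\to\E^*(M)$. Denote by $\sim$ the equivalence relation on $V_C\sqcup V_B$ generated by $x\sim y$ for $(x,y)\in V(M)$. We call it {\it bounded} if the cardinalities of its classes have a finite upper bound.

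\medskip

{\bf Theorem B.} {\it In the setting of Theorem A, suppose that $B$ and $C$ satisfy Fg.

{\rm (a)} If $A$ satisfies Fg, then $\sim$ is bounded and there is a canonical bijection $(V_C\sqcup V_B)/{\sim}\ \to V_A$.

{\rm (b)} If $\operatorname{char}k>0$, then $A$ satisfies Fg if and only if $A$ is Gorenstein and $\sim$ is bounded.

{\rm (c)} If $k$ is algebraic over a finite field and one of $V_B$, $V_C$, $V(M)$ has dimension at most one, then $A$ satisfies Fg if and only if $A$ is Gorenstein.}

\medskip

Part (b) uses Koll\'ar's theorem on quotients by finite equivalence relations \cite{Kol12}. The restrictions in Theorem B are needed: (b) fails in characteristic zero, (c) fails over every field that is not algebraic over a finite field, and (c) fails in dimension two.

Qin's theorem on Fg belongs to the case $\dim V_B=0$. Specializing Theorem A, we obtain it over every field and with a converse: {\it if $\gl B<\infty$, then $A$ satisfies Fg if and only if $C$ satisfies Fg and $j^*$ is an eventually homological isomorphism} (Corollary~\ref{cor-ehi}). As an application in which all the pieces may be singular, we prove that {\it the algebra of a finite EI category satisfies Fg if and only if it is Gorenstein} (Theorem~\ref{thm-EI}).

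Section 2 fixes notation. Theorems A and B are proved in Sections 3 and 4. Section 5 contains the applications and the counterexamples just mentioned.

\section{\large Definitions and conventions}

\indent\indent Unless stated otherwise, algebras are finite dimensional over a field $k$ and modules are right modules. We put $\otimes=\otimes_k$, $D=\Hom_k(-,k)$ and $\Lambda^e=\Lambda^{\op}\otimes\Lambda$. Scalar extension to a field $K$ is denoted by a subscript, and to $\bar k$ by a bar. Hochschild cohomology of $\Lambda_K$ is always taken over $K$.

Let $\D\Lambda$ be the unbounded derived category of $\Lambda$. A complex is {\it finite} if its total cohomology is finite dimensional, and the finite complexes form $D^b(\Lambda)$. The {\it perfect} complexes form $K^b(\proj\Lambda)=\thick\Lambda$, and $D_{sg}(\Lambda)=D^b(\Lambda)/K^b(\proj\Lambda)$. The algebra $\Lambda$ is {\it Gorenstein} if $\thick\Lambda=\thick D\Lambda$, that is, $K^b(\proj\Lambda)=K^b(\inj\Lambda)$. We write
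$$\Hom^*(N,N')=\bigoplus_{n\in\mathbb Z}\Hom(N,N'[n]),\qquad \E^*(N)=\Hom^*(N,N),$$
and omit shifts when composing graded morphisms.

\begin{definition}[\cite{BBD82,Han14}]
A {\it recollement} $(\D B,\D A,\D C)$ consists of adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ of triangle functors such that $i_*:\D B\to\D A$ and $j_!,j_*:\D C\to\D A$ are fully faithful, $j^*i_*=0$, and the units and counits give triangles
$$j_!j^*L\to L\to i_*i^*L\to,\qquad i_*i^!L\to L\to j_*j^*L\to$$
for all $L\in\D A$. It is {\it standard}, defined by $X\in D^b(C^{\op}\otimes A)$ and $Y\in D^b(A^{\op}\otimes B)$, if $j_!\cong-\ot{C}X$ and $i^*\cong-\ot{A}Y$.
\end{definition}

By \cite[Proposition 3 and Remark 1]{Han14}, any recollement can be replaced by a standard one with the same three algebras and the same essential images of $j_!$, $i_*$ and $j_*$. For a standard recollement put
$$X^*=\RHom_A(X,A),\quad Y^*=\RHom_B(Y,B),\quad P=X^*\ot{C}X,\quad Q=Y\ot{B}Y^*.$$
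We use the following known facts; see \cite[Theorems 1 and 2]{Han14} and \cite{Qin20}.

\begin{proposition}
In a standard recollement,
$$\begin{array}{ll}
i_*\cong\RHom_B(Y,-)\cong-\ot{B}Y^*, & i^!\cong\RHom_A(Y^*,-),\\[2pt]
j^*\cong\RHom_A(X,-)\cong-\ot{A}X^*, & j_*\cong\RHom_C(X^*,-),
\end{array}$$
and the following hold.

{\rm (S1)} $X_A$ and ${}_AX^*$ are perfect, $\thick Y_B=\thick B_B$, and $\thick{}_BY^*=\thick{}_BB$.

{\rm (S2)} $X\ot{A}X^*\cong C$ in $\D(C^e)$, and $Y^*\ot{A}Y\cong B$ in $\D(B^e)$.

{\rm (S3)} For every algebra $\Lambda$, the same six formulas define a recollement $(\D(\Lambda^{\op}\otimes B),\D(\Lambda^{\op}\otimes A),\D(\Lambda^{\op}\otimes C))$. Moreover, $Y\ot{B}-$ on $\D(B^{\op}\otimes\Lambda)$ and $X^*\ot{C}-$ on $\D(C^{\op}\otimes\Lambda)$ are fully faithful.
\end{proposition}

We keep the names $i_*$, $j_!$, and so on for the functors in (S3). Define
$$M=\RHom_A(Y^*,X),\qquad X'=\RHom_C(X^*,C),\qquad Y'=\RHom_A(Y^*,A).$$
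Thus $M=i^!j_!C$ is the {\it gluing bimodule}, $X'=j_*C$ and $Y'=i^!A$. Taking $\Lambda=A$ and $\Lambda=C$ in (S3) gives triangles
\begin{align}
&P\xrightarrow{u}A\xrightarrow{v}Q\xrightarrow{\delta}P[1]&&\text{in }\D(A^e),\label{T1}\\
&M\ot{B}Y^*\to X\to X'\to&&\text{in }\D(C^{\op}\otimes A),\label{T2}
\end{align}
and $\Hom^*_{A^e}(P,Q)=0$. By (S1) the complexes $X^*$, $Y^*$ and $Q$ are finite, and hence so is $P$.

For $N\in\D(\Lambda^{\op}\otimes\Gamma)$, $h\in H_\Lambda$ and $g\in H_\Gamma$, put
$$\lambda_N(h)=h\ot{\Lambda}N,\qquad\rho_N(g)=N\ot{\Gamma}g.$$
These elements of $\E^*(N)$ have even degree and are natural in $N$. So $\Hom^*(N,N')$ is a module over the commutative ring $H_\Lambda\otimes H_\Gamma$, and the long exact sequences of triangles are linear. Associativity gives $\rho_N(g)\ot{\Gamma}N''=N\ot{\Gamma}\lambda_{N''}(g)$ whenever the tensor product is defined. For a $\Lambda$-module $S$ and a $\Gamma$-module $T$, the adjunction
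\begin{equation}\label{adj}
\Hom^*_{\Lambda^{\op}\otimes\Gamma}(N,\Hom_k(S,T))\cong\Hom^*_\Gamma(S\ot{\Lambda}N,T)
\end{equation}
is natural in $N$ and therefore $H_\Gamma$-linear. If $k=\bar k$, every simple $\Lambda$-$\Gamma$-bimodule has the form $\Hom_k(S,T)\cong DS\otimes T$ with $S$ and $T$ simple.

For finite complexes, these constructions commute with field extensions. Perfectness of a complex and finite generation of a module can be tested after a field extension.

\begin{definition}
An algebra $\Lambda$ {\it satisfies Fg} if $\HH^*(\Lambda)$ is noetherian and $\E^*(\Lambda/\rad\Lambda)$ is a finitely generated $\HH^*(\Lambda)$-module. A graded subalgebra $H\subseteq H_\Lambda$ is {\it large} if it is a finitely generated $k$-algebra and $\Hom^*(L,L')$ is a finitely generated $H$-module for all $L,L'\in D^b(\Lambda)$.
\end{definition}

By d\'evissage, largeness can be tested on $L=L'=\Lambda/\rad\Lambda$. If $\Lambda$ satisfies Fg, then $\HH^*(\Lambda)$ is a finitely generated graded commutative algebra, so $H_\Lambda$ is large. In this case $\Lambda$ is Gorenstein \cite[Theorem 1.5(a)]{EHSST04}.

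\section{\large Proof of Theorem A}

\indent\indent We first study the Fg condition for a single algebra and a single bimodule. We then compare Gorensteinness, singularity categories and Hochschild cohomology in a recollement.

\subsection{\large The Fg condition over an arbitrary field}

\indent\indent Over a perfect field, Proposition~\ref{prop-large} below is standard \cite{EHSST04}. The next lemma is needed only for inseparable extensions. It adapts the change of rings argument of Gulliksen \cite{Gul74} and Eisenbud \cite{Eis80}.

\begin{lemma}\label{lem-chi}
Let $K=k[t]/(f)$ be a field. To every $k$-algebra $\Lambda$ one can attach a class $\chi_\Lambda\in\HH^2(\Lambda_K)$ such that:

{\rm (1)} If $H\subseteq H_\Lambda$ is large, then $H_K[\chi_\Lambda]\subseteq H_{\Lambda_K}$ is large.

{\rm (2)} If $N\in D^b(\Lambda^{\op}\otimes\Gamma)$, then $\rho_{N_K}(\chi_\Gamma)\in\lambda_{N_K}(H_{\Lambda_K})$.
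\end{lemma}

\begin{proof}
Let $O$ be the completion of $k[t]$ at $(f)$. By Cohen's structure theorem, the residue map $O\to K$ has a section which is a ring homomorphism; it need not be $k$-linear. Fix one. Then $\Lambda_O=\Lambda\otimes O$ is an infinite dimensional $K$-algebra, $f$ is a central non-zero-divisor in it, and $\Lambda_O/f\Lambda_O=\Lambda_K$ as $K$-algebras. The complex $\Lambda_K\ot{\Lambda_O}\Lambda_K$ has cohomology $\Lambda_K$ in degree $0$ and $f\Lambda_O/f^2\Lambda_O\cong\Lambda_K$ in degree $-1$, and no other. Define $\chi_\Lambda$ by its truncation triangle in $\D(\Lambda_K^{\op}\otimes_K\Lambda_K)$:
$$\Lambda_K[1]\to\Lambda_K\ot{\Lambda_O}\Lambda_K\to\Lambda_K\xrightarrow{\chi_\Lambda}\Lambda_K[2].$$
For $L\in\D(\Lambda_K)$ we obtain a triangle
\begin{equation}\label{chi}
L[1]\to L\ot{\Lambda_O}\Lambda_K\xrightarrow{\ \varepsilon_L\ }L\xrightarrow{\rho_L(\chi_\Lambda)}L[2],
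\end{equation}
where $\varepsilon$ is the counit of derived induction and restriction along $\Lambda_O\to\Lambda_K$.

(1) Let $L$ and $L'$ be finite dimensional $\Lambda_K$-modules. Apply $-\otimes_{k[t]}O$ to the exact sequence of $\Lambda[t]$-modules
$$0\to L\otimes k[t]\xrightarrow{t\otimes1-1\otimes t}L\otimes k[t]\to L\to0.$$
This gives an exact sequence $0\to L\otimes O\to L\otimes O\to L\to0$ of $\Lambda_O$-modules. As $f$ is a non-zero-divisor on $L\otimes O$, the complex $L\ot{\Lambda_O}\Lambda_K$ is the cone of an endomorphism of $L\otimes K$. Now $\Hom^*_{\Lambda_K}(L\otimes K,L')\cong\Hom^*_\Lambda(L,L')$ is finitely generated over $H$. Hence $\Hom^*(L\ot{\Lambda_O}\Lambda_K,L')$ is a noetherian $H_K$-module. By (\ref{chi}) it contains $E/\chi_\Lambda E$, where $E=\Hom^*_{\Lambda_K}(L,L')$. Since $E$ is non-negatively graded, it is finitely generated over $H_K[\chi_\Lambda]$.

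(2) Let $s:\Lambda_K\to\Lambda_O$ be a $K$-linear section. Up to a sign independent of $\Lambda$, the class $\chi_\Lambda$ is represented by the Hochschild cocycle
$$\mu_\Lambda(a,b)=f^{-1}\big(s(a)s(b)-s(ab)\big)\bmod f.$$
Indeed, compute $\Lambda_K\ot{\Lambda_O}\Lambda_K$ by the bar complex over $K$, and map the bar resolution of $\Lambda_K$ to it by the identity in degree $0$ and by $[a]\mapsto[s(a)]$ in degree $-1$. The boundary of $[a|b]$ goes to the cycle $a[s(b)]-[s(ab)]+[s(a)]b$, which is homologous to $[s(a)s(b)-s(ab)]$.

Put $\Sigma=\Lambda^{\op}\otimes\Gamma$. For the tensor product of two sections we get
$$\mu_\Sigma(a\otimes a',b\otimes b')=\mu_{\Lambda^{\op}}(a,b)\otimes a'b'+ab\otimes\mu_\Gamma(a',b').$$
Thus $\chi_\Sigma=\chi_{\Lambda^{\op}}\otimes1+1\otimes\chi_\Gamma$ under the K\"unneth isomorphism. This class acts on $N_K$ as $\lambda_{N_K}(h)+\rho_{N_K}(\chi_\Gamma)$, where $h\in\HH^2(\Lambda_K)$ corresponds to $\chi_{\Lambda^{\op}}$. On the other hand, $N_K\cong(N\otimes O)\ot{\Sigma_O}\Sigma_K$ is an induced object, so $\varepsilon_{N_K}$ is a split epimorphism. By (\ref{chi}), $\chi_\Sigma$ acts on $N_K$ as zero.
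\end{proof}

\begin{proposition}\label{prop-large}
For an algebra $\Lambda$ the following are equivalent:

{\rm (a)} $\Lambda$ satisfies Fg;

{\rm (b)} $H_\Lambda$ has a large subalgebra;

{\rm (c)} $\bar\Lambda$ satisfies Fg over $\bar k$.

In this case $\Hom^*_{\Lambda^e}(\Lambda,W)$ is a finitely generated $H_\Lambda$-module for every $W\in D^b(\Lambda^e)$, and $\Lambda^{\op}$ satisfies Fg.
\end{proposition}

\begin{proof}
We have already noted (a)$\Rightarrow$(b). Let $H\subseteq H_\Lambda$ be large. Choose a tower $k=K_0\subseteq\dots\subseteq K_r\subseteq\bar k$ of finite simple extensions such that $K_r$ is a splitting field of $\Lambda$. Let $\chi_i$ be the class given by Lemma~\ref{lem-chi} for $\Lambda_{K_{i-1}}$ and $K_i/K_{i-1}$. The simple $\bar\Lambda$-modules are defined over $K_r$, so Lemma~\ref{lem-chi}(1) shows that $\bar H[\chi_1,\dots,\chi_r]$ is large in $H_{\bar\Lambda}$. By (\ref{adj}) with $N=\bar\Lambda$ and d\'evissage,
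\begin{equation}\label{tower}
\Hom^*_{\bar\Lambda^e}(\bar\Lambda,W)\ \text{ is finitely generated over }\bar H[\chi_1,\dots,\chi_r]
\end{equation}
for all $W\in D^b(\bar\Lambda^e)$. Taking $W=\bar\Lambda$ shows that $\HH^*(\bar\Lambda)$ is noetherian, and (c) follows.

Assume (c). Then $\HH^*(\Lambda)$ is noetherian, because its scalar extension is. Applying (\ref{tower}) over $\bar k$ and descending, we see that $\Hom^*_{\Lambda^e}(\Lambda,W)$ is finitely generated over $H_\Lambda$ for all $W\in D^b(\Lambda^e)$. These two properties are left-right symmetric, and they imply Fg by (\ref{adj}).
\end{proof}

The first of the following two tests is well known \cite{EHSST04}. The second is proved by the usual reduction with Koszul objects.

\begin{lemma}\label{lem-perfect}
Let $\Lambda$ satisfy Fg and let $N\in D^b(\Lambda)$. Then $N$ is perfect in each of the following cases:

{\rm (1)} $\E^*(N)$ is finite dimensional;

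{\rm (2)} $N\ot{\Lambda}\RHom_\Lambda(N,\Lambda)$ is finite.
\end{lemma}

\begin{proof}
(1) The finitely generated $H_\Lambda$-module $\Hom^*(N,\Lambda/\rad\Lambda)$ is killed by all elements of sufficiently large degree. So it is finite dimensional, and the minimal projective resolution of $N$ is bounded.

(2) We may assume that $N$ is a bounded above complex of finitely generated projectives. Choose a K-flat resolution $U\to\Hom_\Lambda(N,\Lambda)$ and put
$$F(L)=\mathrm{Cone}\big(L\otimes_\Lambda U\to\Hom_\Lambda(N,L)\big).$$
This defines a triangle functor $F:\D\Lambda\to\D k$ which vanishes on perfect complexes. By hypothesis the cohomology of $F(N)$ is bounded below.

Let $\zeta_1,\dots,\zeta_r$, of degrees $d_i>0$, generate $H_\Lambda$ as an algebra over $\HH^0(\Lambda)$. Put $N_0=N$, and let $N_i$ be the cone of the action $N_{i-1}\to N_{i-1}[d_i]$ of $\zeta_i$. The long exact sequence shows that $\zeta_i^2$ kills $\Hom^*(N_i,-)$. Since $N_r\in\thick N_i$, each $\zeta_i$ acts nilpotently on $\E^*(N_r)$. So $N_r$ is perfect by (1), and $F(N_r)=0$. If $F(N_i)=0$, then $F(N_{i-1})\cong F(N_{i-1})[d_i]$. The cohomology of $F(N_{i-1})$ is bounded below because $N_{i-1}\in\thick N$, so $F(N_{i-1})=0$. By descending induction, $F(N)=0$.

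Thus the identity of $N$ comes from a cycle in $N\otimes_\Lambda U$. This cycle lies in $N^{\geq m}\otimes_\Lambda U$ for some brutal truncation $N^{\geq m}$. Hence the identity factors through the perfect complex $N^{\geq m}$, and $N$ is perfect.
\end{proof}

\begin{lemma}\label{lem-bimod}
Let $B$ and $C$ satisfy Fg, and let $N,N'\in D^b(C^{\op}\otimes B)$.

{\rm (1)} $\Hom^*(N,N')$ is finitely generated over $H_C\otimes H_B$.

{\rm (2)} $\E^*(N)$ is finitely generated over $H_B$ if and only if ${}_CN$ is perfect. It is finitely generated over $H_C$ if and only if $N_B$ is perfect.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-large} we may assume $k=\bar k$, and $B^{\op}$, $C^{\op}$ satisfy Fg. Part (1) holds for simple bimodules by the K\"unneth formula, and in general by d\'evissage.

By symmetry it suffices to prove the first assertion of (2). If ${}_CN$ is perfect, then $S\ot{C}N\in D^b(B)$ for every simple $C$-module $S$. By (\ref{adj}), $\Hom^*(N,N')$ is finitely generated over $H_B$ when $N'$ is simple, and hence when $N'=N$.

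Conversely, suppose $\E^*(N)$ is finitely generated over $H_B$. Then so is the image of $H_C\otimes H_B$ in $\E^*(N)$, and by (1) so is every $\Hom^*(N,N')$. Take $S=C/\rad C$ and $T=DB$ in (\ref{adj}). We find that $\Hom^*_B(S\ot{C}N,DB)$ is finitely generated over $H_B$. Elements of positive degree act on $DB$ as zero, so this module is finite dimensional. Thus $S\ot{C}N$ is finite, and ${}_CN$ is perfect.
\end{proof}

\subsection{\large Comparison on Gorensteinness and singularity categories}

\indent\indent From here to the end of Section 4 we fix a standard recollement, with the notation of Section 2. Gorensteinness has been compared for triangular matrix algebras in \cite{Chen09}, and for recollements in \cite{QH16,CCK26}. In the version below the recollement is not assumed to extend or to restrict to any subcategory; Lemma~\ref{lem-perfect} supplies this.

\begin{proposition}\label{prop-Gor}
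Suppose that $B$ is Gorenstein and $C$ satisfies Fg. Then $M$ is finite, and the following are equivalent:

{\rm (a)} $A$ is Gorenstein;

{\rm (b)} ${}_CM$ and $M_B$ are perfect.

In this case $X,X^*,X',Y,Y^*,Y'$ are perfect on both sides. The six functors restrict to $D^b$, $K^b(\proj)$ and $K^b(\inj)$, and they induce a recollement $(D_{sg}(B),D_{sg}(A),D_{sg}(C))$.
\end{proposition}

\begin{proof}
Since $C$ is Gorenstein, $X'$ is finite. By (\ref{T2}) so is $M\ot{B}Y^*$. By (S1), the complexes $M$ and $M\ot{B}Y^*$ generate the same thick subcategory of $\D(C^{\op})$. In particular $M$ is finite. We shall also use the isomorphisms
$$j^*DA\cong DX,\qquad j_*DC\cong D(X^*),\qquad i_*DB\cong DY.$$

(a)$\Rightarrow$(b): The complex $\RHom_C(j^*A,j^*DA)\cong\RHom_C(X^*,DX)\cong DP$ is finite. As $A\in\thick DA$, the space $\E^*(j^*A)$ is finite dimensional. By Lemma~\ref{lem-perfect}(1), $j^*A=X^*_C$ is perfect, and hence so is ${}_CX'$. Moreover $DX\in\thick j^*A\subseteq\thick DC$, so ${}_CX$ is perfect. Now (\ref{T2}) shows that ${}_CM$ is perfect.

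Next, $X'_A=j_*C\in\thick D(X^*)\subseteq\thick DA=\thick A$, by (S1). So $i_*M$ is perfect over $A$ by (\ref{T2}), and $M_B\cong i^*i_*M$ is perfect.

(b)$\Rightarrow$(a): Apply $X^*\ot{C}-$ to (\ref{T2}). The first term becomes a finite complex because ${}_CM$ is perfect, and the second becomes $P$. So $X^*\ot{C}X'$ is finite, and $X^*_C$ is perfect by Lemma~\ref{lem-perfect}(2). Then ${}_CX'$ is perfect, and by (\ref{T2}) so is ${}_CX$.

Consequently $P_A\in\thick X_A$ and ${}_AP\in\thick{}_AX^*$. By (S1), $\thick Q_A=\thick Y^*_A$ and $\thick{}_AQ=\thick{}_AY$. Now (\ref{T1}) gives
$$\thick A_A=\thick(X_A,Y^*_A),\qquad\thick{}_AA=\thick({}_AX^*,{}_AY).$$
Dualizing the second equality, we obtain
$$\thick DA=\thick(j_*DC,i_*DB)=\thick(X'_A,Y^*_A)=\thick(X_A,Y^*_A)=\thick A.$$
Here the second step uses that $B$ and $C$ are Gorenstein. The third uses (\ref{T2}) and the perfectness of $M_B$. This proves (a).

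The last two displays also show that $X,X^*,X',Y,Y^*$ are perfect on the sides not yet covered. The complex ${}_AY'$ is the dual of a perfect complex, and $Y'_B=i^!A$ lies in $\thick(i^!X,i^!Y^*)=\thick(M_B,B)$. So each of the six functors is a derived tensor product with a complex that is perfect on both sides. Such functors preserve $D^b$ and $K^b(\proj)$, and here $K^b(\proj)=K^b(\inj)$ for all three algebras. Finally the units, the counits and the two canonical triangles pass to the Verdier quotients, as in \cite[Section 4.2]{Qin20}.
\end{proof}

\subsection{\large Comparison on Hochschild cohomology and the Fg condition}

\indent\indent By (S3), the assignments
$$c\mapsto c_P=X^*\ot{C}c\ot{C}X,\qquad b\mapsto b_Q=Y\ot{B}b\ot{B}Y^*$$
are isomorphisms $\HH^*(C)\cong\E^*(P)$ and $\HH^*(B)\cong\E^*(Q)$. Define graded algebra homomorphisms $\gamma:H_A\to H_C$ and $\beta:H_A\to H_B$ by
$$\gamma(a)_P=\rho_P(a),\qquad\beta(a)_Q=\rho_Q(a).$$
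Through them $H_A$ acts on complexes over $C$ and over $B$. Put
$$R=\{(c,b)\in H_C\times H_B\mid\lambda_M(c)=\rho_M(b)\},\qquad I=\lambda_M(H_C)\cap\rho_M(H_B),$$
and let $Z$ be the image of $H_C\otimes H_B$ in $\E^*(M)$.

For triangular matrix algebras, part (3) of the next lemma is contained in the known long exact sequence of Hochschild cohomology \cite{MP00,Kel03}. Related sequences for recollements are given in \cite{KN09,Han14,Her14}. We prove the form we need.

\begin{lemma}\label{lem-HH}
{\rm (1)} Each of the functors $F=i_*,i^!,j_!,j^*,j_*$ in {\rm (S3)} commutes with the action of $H_A$, that is, $F(\rho_L(a))=\rho_{FL}(a)$.

{\rm (2)} The kernel of $(\gamma,\beta):H_A\to H_C\times H_B$ has square zero.

{\rm (3)} If $X^*_C$ and $Y^*_A$ are perfect, then the image of $(\gamma,\beta)$ is $R$.
\end{lemma}

\begin{proof}
(1) Apply $X\ot{A}-$ to the equation defining $\gamma$, and $Y^*\ot{A}-$ to the one defining $\beta$. By (S2) we get $\rho_X(a)=\lambda_X(\gamma(a))$ and $\rho_{Y^*}(a)=\lambda_{Y^*}(\beta(a))$. This proves the claim for $j_!$ and $i_*$. If the claim holds for $F$, and $G$ is right adjoint to $F$, then $\Hom^*(FL,N)\cong\Hom^*(L,GN)$ is $H_A$-linear by naturality in $L$. Naturality in $N$ and Yoneda's lemma then give the claim for $G$.

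(2) Let $a,a'$ be homogeneous elements of the kernel. In (\ref{T1}) we have $au=u\rho_P(a)=0$ and $va'=\rho_Q(a')v=0$. So $a$ factors through $v$, and $aa'=0$.

(3) Let $c\in H_C$ and $b\in H_B$ be homogeneous of the same degree $n$. We claim that $(c,b)$ lies in the image if and only if
\begin{equation}\label{square}
c_P\,\delta=\delta\,b_Q .
\end{equation}
Necessity is the naturality of $\rho$. Conversely, since $n$ is even, (\ref{square}) extends to a morphism from the triangle (\ref{T1}) to its $n$-th shift. This gives $a\in\HH^n(A)$ with $au=uc_P$ and $va=b_Qv$. Then $u(\rho_P(a)-c_P)=0$ and $(\rho_Q(a)-b_Q)v=0$. As $\Hom^*(P,Q)=0$, it follows that $\gamma(a)=c$ and $\beta(a)=b$.

Now consider
$$\Phi=X'\ot{A}-\ot{A}Y':\D(A^e)\to\D(C^{\op}\otimes B).$$
We show that $\Phi$ is bijective on $\Hom^*(Q,P)$. Since $Y^*_A$ is perfect, $-\ot{A}Y'\cong i^!$. This functor is bijective on morphisms with source $Q=i_*Y$, and it sends $P$ to $X^*\ot{C}M$. Since $X^*_C$ is perfect, the fully faithful functor $X^*\ot{C}-$ is isomorphic to $\RHom_{C^{\op}}(X',-)$. Its left adjoint $X'\ot{A}-$ is therefore bijective on morphisms with target a shift of $X^*\ot{C}M$, as required.

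The same adjunctions give bimodule isomorphisms $X'\ot{A}X^*\cong C$ and $Y^*\ot{A}Y'\cong B$. The first identifies $\Phi P$ with $M$ and $\Phi(c_P)$ with $\lambda_M(c)$. The second shows that $\Phi(b_Q)=\rho_{\Phi Q}(b)$. Hence
$$\Phi(c_P\delta-\delta b_Q)=\big(\lambda_M(c)-\rho_M(b)\big)\,\Phi(\delta).$$
Finally $\Phi A\cong i^!j_*C=0$, so $\Phi(\delta)$ is invertible. Thus (\ref{square}) is equivalent to $(c,b)\in R$.
\end{proof}

The following theorem and Proposition~\ref{prop-Gor} together give Theorem A.

\begin{theorem}\label{thm-main}
The algebra $A$ satisfies Fg if and only if $B$ and $C$ satisfy Fg and $\E^*(M)$ is a finitely generated $I$-module. In this case $H_A\to R$ is surjective, and $H_C\times H_B$ is a finitely generated $R$-module.
\end{theorem}

\begin{proof}
Suppose $A$ satisfies Fg. The fully faithful functor $i_*$ preserves finite complexes by (S1). So $\beta(H_A)$ is large by Lemma~\ref{lem-HH}(1), and $B$ satisfies Fg by Proposition~\ref{prop-large}.

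The space $\E^*(i_*DB)\cong\E^*(DB)$ is finite dimensional, so $DY\cong i_*DB$ is perfect over $A$ by Lemma~\ref{lem-perfect}(1). As $A$ is Gorenstein, ${}_AY$ is perfect. Hence ${}_AQ$ and ${}_AP$ are perfect. The functor $X^*\ot{C}-$ is fully faithful and preserves coproducts, so it reflects compactness. It sends ${}_CX$ to ${}_AP$, and therefore ${}_CX$ is perfect. Thus $j_!$ also preserves finite complexes, $\gamma(H_A)$ is large, and $C$ satisfies Fg.

Now Proposition~\ref{prop-Gor} applies. In particular ${}_CM$ is perfect, so $\E^*(M)$ is finitely generated over $H_B$ by Lemma~\ref{lem-bimod}(2). Since $\Hom^*(P,Q)=0$, there are $H_A$-linear isomorphisms
$$\HH^*(B)\cong\E^*(Q)\cong\Hom^*_{A^e}(A,Q).$$
By Proposition~\ref{prop-large}, $H_B$ is a finitely generated $H_A$-module. So $\E^*(M)$ is finitely generated over $\rho_M\beta(H_A)$, which equals $I$ by Lemma~\ref{lem-HH}(3).

\medskip

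Conversely, suppose $B$ and $C$ satisfy Fg and $\E^*(M)$ is finitely generated over $I$. Then $M$ is finite, and it is perfect on both sides by Lemma~\ref{lem-bimod}(2). So the conclusions of Proposition~\ref{prop-Gor} and Lemma~\ref{lem-HH}(3) hold. In particular
$$\beta(H_A)=\rho_M^{-1}(I),\qquad\gamma(H_A)=\lambda_M^{-1}(I).$$
The faithful $Z$-module $\E^*(M)$ is finitely generated over $I$, so $Z$ is integral over $I$. Since $\rho_M^{-1}(I)$ contains the kernel of $\rho_M$, it follows that $H_B$ is integral over $\beta(H_A)$. Likewise $H_C$ is integral over $\gamma(H_A)$. Both $H_B$ and $H_C$ are finitely generated algebras. Hence they are finitely generated modules over some finitely generated graded subalgebra $H\subseteq H_A$.

For $L=A/\rad A$, the triangle $j_!j^*L\to L\to i_*i^*L\to$ gives an exact sequence
$$\Hom^*_B(i^*L,i^!L)\to\E^*(L)\to\Hom^*_C(j^*L,j^*L),$$
which is $H$-linear by Lemma~\ref{lem-HH}(1). The complexes $i^*L$, $i^!L$ and $j^*L$ are finite by Proposition~\ref{prop-Gor}, so the outer terms are noetherian $H$-modules. Thus $H$ is large, and $A$ satisfies Fg by Proposition~\ref{prop-large}. The last assertion has been proved along the way.
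\end{proof}

\section{\large Proof of Theorem B}

\indent\indent In this section $B$ and $C$ satisfy Fg. Put $\widetilde H=H_C\times H_B$ and $V=V_C\sqcup V_B$. Then $V$ and $V(M)$ are the sets of $\bar k$-points of the finitely generated algebras $\widetilde H$ and $Z$. The ring $R$ is the equalizer of the homomorphisms
$$p_1,p_2:\widetilde H\to Z,\qquad p_1(c,b)=\lambda_M(c),\quad p_2(c,b)=\rho_M(b),$$
and $I=p_1(R)=p_2(R)$. Lemma~\ref{lem-bimod}, Proposition~\ref{prop-Gor} and Theorem~\ref{thm-main} give the following dictionary.

\medskip

(D1) $A$ is Gorenstein if and only if $Z$ is a finitely generated module over each of $H_B$ and $H_C$.

(D2) $A$ satisfies Fg if and only if $Z$ is a finitely generated $I$-module.

\medskip

What remains is commutative algebra. Tensoring the rings $H_A$, $H_B$, $H_C$, $Z$, $R$ and $I$ with $\bar k$ changes neither their points nor these conditions, so we treat them as algebras over $k=\bar k$.

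\subsection{\large Comparison on support varieties}

\begin{theorem}\label{thm-quot}
If $A$ satisfies Fg, then the map $\pi:V\to V_A$ induced by $(\gamma,\beta)$ is surjective, its fibres are the classes of $\sim$, and $\sim$ is bounded.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-main} and Lemma~\ref{lem-HH}(2), the algebra $R$ is finitely generated, its set of points is $V_A$, and $\widetilde H$ and $Z$ are finitely generated $R$-modules. So $\pi$ is surjective, and the size of its fibres is bounded by the number of generators of $\widetilde H$ over $R$. As $p_1$ and $p_2$ agree on $R$, every fibre is a union of classes.

We finish with an idempotent argument, as in \cite[Section 3]{Kol12}. Complete at a maximal ideal $\mathfrak m$ of $R$. Completion is exact on finitely generated modules, so the local ring $R^\wedge$ is the equalizer of two homomorphisms
$$\prod_{x}\widetilde H_x^\wedge\ \rightrightarrows\ \prod_{(x,y)}Z_{(x,y)}^\wedge ,$$
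where the products run over the points of $V$ and of $V(M)$ above $\mathfrak m$. Let $\Omega\subseteq\pi^{-1}(\mathfrak m)$ be a class, and let $e$ be the idempotent on the left whose components are $1$ on $\Omega$ and $0$ elsewhere. For $(x,y)\in V(M)$ we have $x\in\Omega$ if and only if $y\in\Omega$, so $p_1(e)=p_2(e)$. Thus $e$ is a nonzero idempotent of $R^\wedge$. Hence $e=1$ and $\Omega=\pi^{-1}(\mathfrak m)$.
\end{proof}

\subsection{\large Positive characteristic}

\begin{proposition}[Koll\'ar]\label{prop-Kol}
Let $U$ be a reduced affine scheme of finite type over an algebraically closed field of characteristic $p>0$. Let $W\subseteq U\times U$ be a reduced closed subscheme which is an equivalence relation on closed points, and whose two projections to $U$ are finite. Then the coordinate ring of $U$ is a finitely generated module over the subring of functions that are constant on the classes.
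\end{proposition}

Indeed, \cite[Theorem 6]{Kol12} provides a finite surjective morphism from $U$ to an algebraic space $U/W$ whose geometric fibres are the classes. The space $U/W$ is affine by Chevalley's theorem for algebraic spaces \cite[Theorem 8.1]{Ryd15}.

\begin{theorem}\label{thm-p}
Let $\operatorname{char}k=p>0$. Then $A$ satisfies Fg if and only if $A$ is Gorenstein and $\sim$ is bounded.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm-quot}. Suppose $A$ is Gorenstein and every class has at most $n$ elements. Let $W_1\subseteq V\times V$ be the union of the diagonal, $V(M)$ and the transpose of $V(M)$. It is closed, and its two projections are finite by (D1). The variety of chains $(x_0,\dots,x_n)$ with all $(x_{i-1},x_i)\in W_1$ is then finite over $V$ through $x_0$, and also through $x_n$. So its image $W$ under $(x_0,x_n)$ is closed in $V\times V$ and has finite projections. By the choice of $n$, the set $W$ is the relation $\sim$.

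Let $R'\subseteq\widetilde H$ consist of the elements that are constant on classes as functions on $V$. It contains the nilradical, so $\widetilde H$ is integral over $R'$ by Proposition~\ref{prop-Kol}. For $h\in R'$, the element $p_1(h)-p_2(h)$ of $Z$ vanishes on $V(M)$ and hence is nilpotent. For a large power $q$ of $p$ we get $p_1(h^q)=p_2(h^q)$, that is, $h^q\in R$. Thus $\widetilde H$ is integral over $R$. The finitely generated algebra $Z$ is generated by the images of $p_1$ and $p_2$, so it is a finitely generated $I$-module. Now apply (D2).
\end{proof}

\begin{theorem}\label{thm-one}
Let $k$ be algebraic over $\mathbb F_p$, and let one of $V_B$, $V_C$, $V(M)$ have dimension at most one. If $A$ is Gorenstein, then $A$ satisfies Fg.
\end{theorem}

\begin{proof}
By (D1), the graded ring $Z$ has Krull dimension at most one. If it is finite dimensional, (D2) applies. Otherwise, by (D1) and graded Noether normalization, there are homogeneous elements $x\in\lambda_M(H_C)$ and $y\in\rho_M(H_B)$ of positive degree such that $Z$ is a finitely generated module over each of $k[x]$ and $k[y]$. After taking powers, $x$ and $y$ have the same degree.

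A power of $y$ lies in $xZ$. So $x/y$ is a unit of the degree zero part of $Z[y^{-1}]$, which is a finite dimensional $k$-algebra. This unit is algebraic over $\mathbb F_p$, and hence has finite order, say $n$. Therefore all the elements $x^{ns}-y^{ns}$ with $s\geq1$ lie in the kernel of $Z\to Z[y^{-1}]$. This kernel is finite dimensional, so $x^{ns}=y^{ns}$ for large $s$. Then $y^{ns}\in I$, and (D2) applies.
\end{proof}

Theorems~\ref{thm-quot}, \ref{thm-p} and \ref{thm-one} prove Theorem B.

\section{\large Applications}

\indent\indent We apply the main theorems to eventually homological isomorphisms, stratifying ideals, triangular matrix algebras and EI categories, and then give the counterexamples.

Following \cite{Qin20}, $j^*$ is an {\it eventually homological isomorphism} if there is an integer $t$ such that $\Hom(L,L'[n])\cong\Hom(j^*L,j^*L'[n])$ for all finite dimensional $A$-modules $L,L'$ and all $n>t$. Over any field, this holds if and only if $\gl B<\infty$ and $i_*$ restricts to $K^b(\proj)$ and $K^b(\inj)$ \cite[Theorem 1]{Qin20}. In that case $A$ is Gorenstein if and only if $C$ is \cite[Theorem 3]{Qin20}. Hence the next result contains \cite[Theorem B(c)]{Qin20} and \cite[Corollary 3.5]{Qin22}.

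\begin{corollary}\label{cor-ehi}
Let $(\D B,\D A,\D C)$ be a recollement over an arbitrary field, with $\gl B<\infty$. Then $A$ satisfies Fg if and only if $C$ satisfies Fg and $j^*$ is an eventually homological isomorphism.
\end{corollary}

\begin{proof}
The image of $K^b(\proj B)=K^b(\inj B)$ under $i_*$ consists of the compact objects of the category $\operatorname{Im}i_*$. So the condition on $j^*$ depends only on $\operatorname{Im}i_*$, and we may assume that the recollement is standard. Necessity follows from Theorem~\ref{thm-main} and Proposition~\ref{prop-Gor}.

For sufficiency, note that the subalgebra $k\subseteq H_B$ is large, so $B$ satisfies Fg by Proposition~\ref{prop-large}. The algebra $A$ is Gorenstein because $C$ is. By Proposition~\ref{prop-Gor} and Lemma~\ref{lem-bimod}, $\E^*(M)$ is finitely generated over $H_B$. By (\ref{tower}) with $\Lambda=B$ and $H=k$, the ring $H_{\bar B}$ is a finitely generated module over $\bar k[\chi_1,\dots,\chi_r]$. By Lemma~\ref{lem-chi}(2), every $\rho_{\bar M}(\chi_i)$ lies in $\bar I$. So $\E^*(M)$ is finitely generated over $I$, and Theorem~\ref{thm-main} applies.
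\end{proof}

An ideal $AeA$, with $e$ idempotent, is {\it stratifying} if $Ae\ot{eAe}eA\cong AeA$ canonically. It gives a standard recollement with $B=A/AeA$, $C=eAe$, $X=eA$ and $Y=A/AeA$. Theorem~\ref{thm-main} and Proposition~\ref{prop-Gor} yield the following, without Nagase's assumption \cite{Nag11} that $A/AeA$ has finite projective dimension over $A^e$.

\begin{corollary}
If $A$ satisfies Fg and $AeA$ is a stratifying ideal, then $eAe$ and $A/AeA$ satisfy Fg, and $A/AeA$ has finite projective dimension as a left and as a right $A$-module.
\end{corollary}

For $A=\left[\begin{smallmatrix}B&0\\M&C\end{smallmatrix}\right]$, take $e$ to be the unit of $C$. Then $X^*=Ae=C$ and $Y^*=(1-e)A$ are projective on the right, and the gluing bimodule is $eA(1-e)=M$. The functors $i_*$ and $j_*$ are restriction along the projections $A\to B$ and $A\to C$. Thus Theorems A and B apply directly to triangular matrix algebras. In positive characteristic we can also iterate.

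\begin{proposition}\label{prop-tri}
Let $\operatorname{char}k=p>0$. Let $1=e_1+\dots+e_n$ be a sum of orthogonal idempotents of $A$ with $e_iAe_j=0$ for $i<j$. Put $A_i=e_iAe_i$ and $M_{ij}=e_iAe_j$, and assume that every $A_i$ satisfies Fg. Suppose there are a commutative graded algebra $H$ and graded homomorphisms $\theta_i:H\to H_{A_i}$, making each $H_{A_i}$ a finitely generated $H$-module, such that $\lambda_{M_{ij}}\theta_i=\rho_{M_{ij}}\theta_j$ for all $i>j$. Then $A$ satisfies Fg.
\end{proposition}

\begin{proof}
We prove this by induction on $n$, together with the following statement.

\smallskip

$(*)$ For every homogeneous $h\in H$ there are a power $q$ of $p$ and an element $a\in H_A$ such that, for every $i$, every algebra $\Lambda$ and every $\Lambda$-$A_i$-bimodule $N$, restriction along the projection $A\to A_i$ sends $\rho_N(\theta_i(h)^q)$ to $\rho_N(a)$.

\smallskip

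The case $n=1$ is trivial. For $n>1$ write $A=\left[\begin{smallmatrix}B&0\\M&C\end{smallmatrix}\right]$ with $C=A_n$. By induction, $B$ satisfies Fg and $(*)$. Given $h$, let $q$ and $b\in H_B$ be as in $(*)$. The bimodule $M$ has a filtration with factors $M_{nj}$ for $j<n$, where $B$ acts on $M_{nj}$ through $A_j$. The element $\theta_n(h)^q\otimes1-1\otimes b$ acts as zero on each factor, so it acts nilpotently on $M$. Replacing $(q,b)$ by $(qp^r,b^{p^r})$ for large $r$, we get $(\theta_n(h)^q,b)\in R$. By Lemma~\ref{lem-HH}(3) this pair lifts to some $a\in H_A$, and $a$ satisfies $(*)$ by Lemma~\ref{lem-HH}(1).

This also shows that $\lambda_M(H_C)$ is integral over $I$, hence a finitely generated $I$-module. By Theorem~\ref{thm-main} and Lemma~\ref{lem-bimod}(2), it remains to show that $M_B$ is perfect. By Lemma~\ref{lem-bimod}(1), $\E^*(M_{ij})$ is finitely generated over $H\otimes H$. The two actions of $H$ coincide, so it is finitely generated over $H_{A_i}$, and $M_{ij}$ is perfect over $A_j$. For $i<n$, the kernel of $e_iB\to A_i$ is filtered by the $M_{ij}$ with $j<i$. By induction on $i$, each such $A_i$ is perfect as a right $B$-module. Hence so are all the $M_{nj}$, and so is $M$.
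\end{proof}

A finite category $\mathcal C$ is an {\it EI category} if all its endomorphisms are invertible. The algebra $k\mathcal C$ need not satisfy Fg: Xu's counterexample to the Snashall--Solberg conjecture is of this kind \cite{Xu08}. Xu also developed support varieties for the special case of transporter categories \cite{Xu14}. Wang \cite[Proposition 1.2]{Wan16} proved that $k\mathcal C$ is Gorenstein if and only if each $k\Hom_{\mathcal C}(x,y)$ is projective both over $k\mathrm{Aut}(y)$ and over $k\mathrm{Aut}(x)$. The next theorem is the analogue for EI categories of the known results on Nakayama algebras \cite{Nag11} and monomial algebras \cite{DGT19}. The device of embedding several groups in one symmetric group by free actions is borrowed from group theory; compare \cite{LS07}.

\begin{theorem}\label{thm-EI}
Let $\mathcal C$ be a finite EI category and $k$ any field. Then $k\mathcal C$ satisfies Fg if and only if it is Gorenstein.
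\end{theorem}

\begin{proof}
Suppose $A=k\mathcal C$ is Gorenstein. Up to Morita equivalence, $\mathcal C$ is skeletal. Order its objects $x_1,\dots,x_n$ so that $\Hom_{\mathcal C}(x_j,x_i)=\emptyset$ for $i<j$. Then $A$ is triangular, with $A_i=kG_i$ for $G_i=\mathrm{Aut}(x_i)$, and $M_{ij}=k\Hom_{\mathcal C}(x_j,x_i)$. In characteristic zero $\gl A<\infty$, so $A$ satisfies Fg. Let $\operatorname{char}k=p>0$.

Choose a common multiple $m$ of the orders of the $G_i$, and embed each $G_i$ in the symmetric group $\mathfrak S_m$ by a free action on $m$ points. Let $H=H^{\mathrm{ev}}(\mathfrak S_m,k)$. Let $\theta_i$ be restriction to $G_i$, followed by the canonical map $H^{\mathrm{ev}}(G_i,k)\to H_{kG_i}$. By Evens' theorem \cite{Eve61}, the cohomology of a finite group with finite dimensional coefficients is a noetherian module over its even cohomology ring. Together with Shapiro's lemma and the isomorphism $\HH^*(kG_i)\cong H^*(G_i,kG_i)$ for the conjugation action, this shows that $kG_i$ satisfies Fg and that $H_{kG_i}$ is finitely generated over $H$.

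Let $h\in H$ and $i>j$. Regard $M_{ij}$ as a permutation module for $G=G_i\times G_j$. Then $\lambda_{M_{ij}}\theta_i(h)-\rho_{M_{ij}}\theta_j(h)$ is the usual action of
$$\xi=\mathrm{pr}_1^*(h|_{G_i})-\mathrm{pr}_2^*(h|_{G_j})\in H^*(G,k).$$
The module $M_{ij}$ is a direct sum of modules $\mathrm{Ind}_U^Gk$, where $U$ is the stabilizer of a morphism. On such a summand the action of $\xi$ is induced from $\xi|_U$. Let $S$ be a Sylow $p$-subgroup of $U$. By Wang's criterion, $U\cap(G_i\times1)$ and $U\cap(1\times G_j)$ have order prime to $p$. So both projections are injective on $S$, and the two resulting maps $S\to\mathfrak S_m$ are free actions. They are therefore conjugate, and $\xi|_S=0$. Restriction from $U$ to $S$ is injective in cohomology, so $\xi|_U=0$. Now Proposition~\ref{prop-tri} shows that $A$ satisfies Fg. The converse holds for every algebra.
\end{proof}

Finally we show that the restrictions in Theorem B cannot be dropped. Twisting by a scalar of infinite order is a familiar way to destroy Hochschild classes \cite{BGMS05}. The unipotent twist below parallels the non-noetherian quotients in \cite[Section 2]{Kol12}.

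\begin{example}
Let $B=C=\Lambda=k[x]/(x^2)$, which satisfies Fg and has $\dim V_\Lambda=1$. For $T\in\mathrm{GL}_2(k)$, let $M=\Lambda\otimes k^2$ with the obvious left action and with right action $(g\otimes w)x=gx\otimes Tw$. Then $M$ is free on both sides, so $A_T=\left[\begin{smallmatrix}\Lambda&0\\M&\Lambda\end{smallmatrix}\right]$ is Gorenstein. We claim that if $A_T$ satisfies Fg, then a positive power of $T$ is scalar.

We have $\E^*(k)=k[\eta]$, where $\eta$ is the class of $0\to k\to\Lambda\to k\to0$. The exact functor $-\otimes_\Lambda M$ sends $k$ to $k^2$, and $\eta$ to $T\otimes\eta\in\E^*(k^2)=\mathrm{End}_k(k^2)\otimes k[\eta]$. If $A_T$ satisfies Fg, then $\gamma(H_{A_T})$ is large. So there is $(c,b)\in R$ of some degree $n>0$ with $\rho_k(c)=\alpha\eta^n$ and $\alpha\neq0$. Write $\rho_k(b)=\alpha'\eta^n$. Applying $k\ot{\Lambda}-$ to $\lambda_M(c)=\rho_M(b)$ gives $\alpha T^n=\alpha'\,\mathrm{id}$, which proves the claim.

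(1) If $k$ is not algebraic over a finite field, take $T=\mathrm{diag}(1,q)$ with $q\in k^\times$ of infinite order. Then $A_T$ does not satisfy Fg. So Theorem B(c) fails over every such field.

(2) Take $T=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. Then $M$ is a self-extension of the bimodule $\Lambda$, so $\lambda_M(h)-\rho_M(h)$ is nilpotent for all $h\in H_\Lambda$. Hence $V(M)$ lies in the diagonal, and the classes of $\sim$ have at most two elements. By Theorem~\ref{thm-p}, $A_T$ satisfies Fg in every positive characteristic. By the claim, it does not in characteristic zero. So Theorem B(b) fails there.
\end{example}

\begin{example}
Let $k=\bar{\mathbb F}_p$ and $B=C=\Lambda=k[x_1,x_2]/(x_1^2,x_2^2)$. The degree two periodicity classes of the two tensor factors identify $V_\Lambda$ with $k^2$. The square of every function in $H_\Lambda$ is a polynomial in these coordinates; squaring is needed only for $p=2$.

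Over the local selfinjective algebra $\Lambda^e$, which satisfies Fg, every closed homogeneous subvariety is the support of a module \cite{EHSST04}. Choose a bimodule $N$ with
$$V(N)=\{((s_1,s_2),(t_1,t_2))\mid s_1=t_1,\ (t_2-s_2)^2=s_1s_2\}.$$
Put $M=\Lambda\oplus N$ and $A=\left[\begin{smallmatrix}\Lambda&0\\M&\Lambda\end{smallmatrix}\right]$. Then $V(M)$ is the union of $V(N)$ and the diagonal. It is finite over both factors, so $A$ is Gorenstein by (D1). In $V_C$ we have $(1,w^2)\sim(1,w^2+w)$ for all $w\in k$.

If $A$ satisfied Fg, the map $\pi$ of Theorem~\ref{thm-quot} would be nonconstant on the line $s_1=1$. We would obtain a nonconstant polynomial $g$ with $g(w^2)=g(w^2+w)$, and we may assume $g(0)=0$. If $g$ vanishes to order $d>0$ at $0$, the two sides vanish to orders $2d$ and $d$, a contradiction. So Theorem B(c) fails in dimension two.
\end{example}

\begin{thebibliography}{99}
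\footnotesize

\bibitem{BBD82} A. A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

\bibitem{BGMS05} R.-O. Buchweitz, E. L. Green, D. Madsen and {\O}. Solberg, Finite Hochschild cohomology without finite global dimension, Math. Res. Lett. 12 (2005).

\bibitem{Chen09} X.-W. Chen, Singularity categories, Schur functors and triangular matrix rings, Algebr. Represent. Theory 12 (2009).

\bibitem{CCK26} Y. Chen, T. Cruz and S. Koenig, Stratified algebras, stratifying recollements and Iwanaga--Gorenstein algebras, arXiv:2611.41394.

\bibitem{DGT19} V. Dotsenko, V. G\'elinas and P. Tamaroff, Finite generation for Hochschild cohomology of Gorenstein monomial algebras, arXiv:1909.00487.

\bibitem{Eis80} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{EHSST04} K. Erdmann, M. Holloway, N. Snashall, {\O}. Solberg and R. Taillefer, Support varieties for selfinjective algebras, K-Theory 33 (2004).

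\bibitem{Eve61} L. Evens, The cohomology ring of a finite group, Trans. Amer. Math. Soc. 101 (1961).

\bibitem{Gul74} T. H. Gulliksen, A change of ring theorem with applications to Poincar\'e series and intersection multiplicity, Math. Scand. 34 (1974).

\bibitem{Han14} Y. Han, Recollements and Hochschild theory, J. Algebra 397 (2014).

\bibitem{HQW26} Y. Han, Y. Qin and X. Wang, Singular equivalences of $n$-adjoint type and standard eventually homological isomorphisms, arXiv:2609.03365.

\bibitem{Her14} R. Hermann, Homological epimorphisms, recollements and Hochschild cohomology -- with a conjecture by Snashall--Solberg in view, arXiv:1411.0836.

\bibitem{Kel03} B. Keller, Derived invariance of higher structures on the Hochschild complex, preprint (2003).

\bibitem{KN09} S. Koenig and H. Nagase, Hochschild cohomology and stratifying ideals, J. Pure Appl. Algebra 213 (2009).

\bibitem{Kol12} J. Koll\'ar, Quotients by finite equivalence relations, with an appendix by C. Raicu, in: Current Developments in Algebraic Geometry, MSRI Publ. 59 (2012); arXiv:0812.3608.

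\bibitem{LS07} I. J. Leary and R. Stancu, Realising fusion systems, Algebra Number Theory 1 (2007).

\bibitem{MP00} S. Michelena and M. I. Platzeck, Hochschild cohomology of triangular matrix algebras, J. Algebra 233 (2000).

\bibitem{Nag11} H. Nagase, Hochschild cohomology and Gorenstein Nakayama algebras, in: Proceedings of the 43rd Symposium on Ring Theory and Representation Theory (2011).

\bibitem{PSS14} C. Psaroudakis, {\O}. Skarts{\ae}terhagen and {\O}. Solberg, Gorenstein categories, singular equivalences and finite generation of cohomology rings in recollements, Trans. Amer. Math. Soc. Ser. B 1 (2014).

\bibitem{Qin20} Y. Qin, Eventually homological isomorphisms in recollements of derived categories, J. Algebra 563 (2020); numbering as in arXiv:1807.00295.

\bibitem{Qin22} Y. Qin, Reduction techniques of singular equivalences, arXiv:2103.10393.

\bibitem{QH16} Y. Qin and Y. Han, Reducing homological conjectures by $n$-recollements, Algebr. Represent. Theory 19 (2016).

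\bibitem{Ryd15} D. Rydh, Noetherian approximation of algebraic spaces and stacks, J. Algebra 422 (2015).

\bibitem{Ska16} {\O}. Skarts{\ae}terhagen, Singular equivalence and the (Fg) condition, J. Algebra 452 (2016).

\bibitem{SS04} N. Snashall and {\O}. Solberg, Support varieties and Hochschild cohomology rings, Proc. London Math. Soc. 88 (2004).

\bibitem{Wan16} R. Wang, Gorenstein triangular matrix rings and category algebras, J. Pure Appl. Algebra 220 (2016); arXiv:1412.8278.

\bibitem{Xu08} F. Xu, Hochschild and ordinary cohomology rings of small categories, Adv. Math. 219 (2008).

\bibitem{Xu14} F. Xu, Support varieties for transporter category algebras, J. Pure Appl. Algebra 218 (2014).

\end{thebibliography}

\end{document}
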